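# Exponentially slow and absent thermalization of a quantum Newton's cradle at large Bragg momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonically trapped one-dimensional (1D) Bose gas after a Bragg pulse of large momentum $2\hbar k_0$. Classical-field simulations and diffusive hydrodynamics indicate that this system thermalizes. We prove two results that limit this conclusion. In the $c$-field description, at any fixed nonlinearity $gN$ and large $k_0$, the interaction energy cannot reach its thermal value before a time $\exp(c\sqrt{k_0}/gN)$. In the full quantum theory of $N$ atoms, for all but countably many couplings, it never does. There the time-averaged interaction energy converges, uniformly over all states, to a continuous function of the energy modulo $\hbar\omega$. At large $k_0$ the cradle therefore keeps the interaction energy of two independent clouds for all time. Both results come from the equal spacing of the trap levels, and neither uses integrability.

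## I. Introduction

Whether an isolated 1D Bose gas in a trap eventually thermalizes has been debated since the Newton's cradle experiment of Kinoshita *et al.* [1]. The uniform gas is integrable, and the trap breaks this integrability. The question is what, if anything, then stands in the way of equilibrium.

Thomas, Davis and Kheruntsyan [2] addressed it for a quasicondensate by $c$-field simulations. They found thermal final states for all parameters tested, at rates that decrease with the Bragg momentum. They concluded that no analog of the Kolmogorov–Arnold–Moser (KAM) theorem applies, in contrast to the quasi-integrability reported at weak nonlinearity by Bland *et al.* [3]. Bastianello *et al.* [4] also obtained thermalization, from generalized hydrodynamics with diffusion.

Other work suggests that harmonic traps are special. Trapped hard rods fail to thermalize in simulations [5], although they have no additional analytic conserved quantity [6]. Dong *et al.* [7] observed long-lived pairs among classical particles at high energy. Shell structure restricts the mixing of weakly interacting bosons [8], and approximate charges have been constructed in the spirit of a quantum KAM theorem [9]. Very slow relaxation at high energy has recently been measured [10]. To our knowledge, no superpolynomial lower bound on the thermalization time of the cradle has been proved for either the $c$-field or the quantum gas at finite coupling.

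Here we prove a stretched-exponential bound for the $c$-field and an all-time bound for the quantum gas. Neither assumes weak nonlinearity or low temperature. Both are asymptotic in the Bragg momentum, and they do not cover the parameters simulated in Ref. [2].

Our methods have several precedents. Exponentially accurate averaging goes back to Neishtadt and to Benettin and Giorgilli [11], and we use it in the discrete form of Gelfreich and Vieiro [12]. Related ideas underlie the theory of prethermalization [13]. Fennell [14] derived the leading averaged equation in a 1D trap for fields that are small in a Sobolev norm. The cradle is not small in that sense, and our main step is to find a norm in which the *thermal* state is small. For the quantum gas we combine the graded $N$-body algebra of Georgescu and collaborators [15] with the one-period propagator, familiar from the theory of one-body spectral clusters [16].

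Section II defines the models. Section III states the results and discusses their range of validity, and Sec. IV concludes. The proofs are given in the Appendices.

## II. Models of the quantum Newton's cradle

### A. Parameterization

We set $\hbar=m=\omega=1$ and write
$$h=\tfrac12(-\partial_x^2+x^2-1),\qquad U(t)=e^{-ith}.$$
The eigenfunctions $\phi_n$ of $h$ have energies $n=0,1,\dots$, so $U(2\pi)=1$. The Bragg momentum is $v=2k_0$, the coupling is $g>0$, and $\lambda=gN$. In the variables of Ref. [2], with the Thomas–Fermi relation for $\lambda$,
$$v=\frac{2q_0}{\sqrt{\bar\omega}},\qquad \lambda=\frac{4\sqrt2}{3\chi_0\bar\omega^{3/2}}. \tag{1}$$

### B. The $c$-field equation

After rescaling the field by $\sqrt g$, the projected Gross–Pitaevskii equation reads
$$i\partial_t\psi=h\psi+P(|\psi|^2\psi),\qquad \psi=P\psi, \tag{2}$$
where $P$ projects onto the modes $n<K$. It conserves the norm and the energy $\mathcal E=\langle\psi,h\psi\rangle+\frac12\int|\psi|^4dx$. We monitor
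$$J(t)=\int_t^{t+2\pi}\!ds\int dx\,|\psi(x,s)|^4 ,$$
which is proportional to the interaction energy averaged over one period.

The cradle starts from
$$\psi(0)=P\big[\sqrt2\cos(vx)\,\psi_-\big].$$
Here $\psi_-\in L^2$ is any field with $\|\psi_-\|_2^2=\lambda$, for example a sample of a thermal quasicondensate. It is held fixed as $v\to\infty$. The cutoff must lie above the recoil energy $v^2/2$, and we take $K/v^2\to\kappa>1$.

The thermal state is the Gibbs measure of Eq. (2) with the norm of $\psi(0)$ and mean energy $\mathcal E[\psi(0)]$. We denote its mean value of $J$ by $J_{\rm th}$.

### C. The quantum gas

The $N$-atom Hamiltonian is
$$H=H_0+gV,\qquad H_0=\sum_jh_j,\qquad V=\sum_{i<j}\delta(x_i-x_j).$$
We define the one-period propagator and the average of $V$ over $L$ periods:
$$F=e^{-2\pi iH},\qquad W_L=\frac1{2\pi L}\int_0^{2\pi L}e^{itH}Ve^{-itH}dt,\qquad W=W_1 .$$

Before the pulse the gas is in any bosonic state $\rho$ of finite energy. Afterwards it is in
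$$\rho_v=\frac{M\rho M}{\operatorname{Tr}M^2\rho},\qquad M=\prod_j\sqrt2\cos(vx_j)=2^{-N/2}\sum_{\sigma\in\{\pm1\}^N}e^{iv\sigma\cdot x}.$$
Each $\sigma$ divides the atoms into two clouds. Let $V^\sigma$ contain only the pairs within a cloud, and put $H^\sigma=H_0+gV^\sigma$. Let $V_\sigma$ be the infinite-time average of $V^\sigma$ when $\rho$ evolves under $H^\sigma$. The value for independent clouds is
$$V_*=2^{-N}\sum_\sigma V_\sigma .$$

## III. Results and discussion

### A. Relaxation time of the $c$-field

**Theorem 1.** *There are absolute constants $c,\delta_0>0$ with the following property. For every cutoff $K$, every solution of Eq. (2) and every $0<\delta\le\delta_0$,*
$$J(t_1)\le\delta\quad\Longrightarrow\quad J(t)\le2\delta\quad\text{whenever } |t-t_1|\le e^{c/\sqrt\delta}.$$

The theorem places no restriction on the norm or the energy of the field. It says that a dilute field stays dilute for an exponentially long time, both forward and backward. A dense field therefore needs equally long to become dilute. Taking $\delta=J(t)$ gives, for every solution,
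$$J(t)\ge\min\Big\{\delta_0,\ \tfrac12J(0),\ \frac{c^2}{\ln^2(2+|t|)}\Big\}. \tag{3}$$
This holds for each realization, so it can be averaged over any initial ensemble.

The two clouds of the cradle are dense, whereas the thermal cloud with the same energy has size $v$. In Appendix B we show that
$$\liminf_{v\to\infty}J(0)>0,\qquad J_{\rm th}\le C_\kappa\lambda^2/v\quad\text{for large }v. \tag{4}$$
Applying Theorem 1 with $\delta=\Lambda C_\kappa\lambda^2/v$ gives the following.

**Corollary 1.** *Fix $\psi_-\ne0$, $\kappa>1$ and $\Lambda\ge1$. For all sufficiently large $v$,*
$$J(t)>\Lambda J_{\rm th}\qquad\text{for}\quad 0\le t\le\exp\!\big(c'\sqrt v/\lambda\big), \tag{5}$$
*where $c'>0$ depends only on $\kappa$ and $\Lambda$.*

By Eq. (1), the exponent is $\frac34c'\chi_0\bar\omega^{5/4}\sqrt{q_0}$. No power law in the Bragg momentum can therefore describe the complete thermalization of the $c$-field at large $q_0$.

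### B. Interaction energy of the quantum gas

Call $e^{-2\pi iE}$ a *threshold* if $E$ is a sum of internal energies of noninteracting clusters into which the atoms can be divided. We include the cases of one cluster and of $N$ single atoms. Let $\Sigma$ be the countable set of thresholds.

**Theorem 2.** *For each $N$ there is a countable set $\mathcal G\subset(0,\infty)$ such that the following holds for $g\notin\mathcal G$. The set $\Sigma$ is closed and contains the spectrum of $F$. There is a continuous function $Q\ge0$ on $\Sigma$, with $Q(1)=0$, such that*
$$\epsilon_L:=\|W_L-Q(F)\|\longrightarrow0\qquad(L\to\infty). \tag{6}$$

Since $Q(F)$ is conserved, every state satisfies
$$\big|\operatorname{Tr}\rho(t)W_L-\operatorname{Tr}\rho(0)Q(F)\big|\le\epsilon_L\qquad\text{for all }t. \tag{7}$$
The error does not depend on the state or its energy. The averaged interaction energy thus has no relaxation time that diverges with $v$.

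In an eigenstate of energy $E$, Eq. (6) gives $\langle V\rangle=Q(e^{-2\pi iE})$. Eigenstate thermalization would require a slowly varying function of $E$, but this function is *periodic*. It is not fixed by the mean energy.

The mechanism is also visible in an inequality that holds for every $g>0$ and $N\ge2$ (Appendix C):
$$W\ge\frac{8\sin^2(\pi H)}{(2\pi)^{3/2}g^2N(N-1)}. \tag{8}$$
A gas can become dilute only if its energy is close to an integer, and the distribution of the energy modulo one is conserved.

### C. Absence of thermalization of the quantum cradle

**Corollary 2.** *Let $N\ge3$ and $g\notin\mathcal G$. For every $L$,*
$$\limsup_{v\to\infty}\ \sup_{t\in\mathbb R}\big|\operatorname{Tr}\rho_v(t)W_L-V_*\big|\le\epsilon_L. \tag{9}$$
*Every $V_\sigma$ is strictly positive. In contrast, the Gibbs state with the mean energy of $\rho_v$ has $\langle V\rangle=O(1/v)$.*

Kohn's theorem protects only the two components in which all atoms move together, whose total weight is $2^{1-N}$. Equation (9) shows that the contribution of the colliding components survives as well. The limits of long time and large Bragg momentum commute, which is a KAM-like stability of the independent-cloud value.

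The surviving interaction energy is substantial. Let $e_n(g)$ be the ground-state energy of $n$ atoms. For clouds of $n$ and $N-n$ atoms,
$$H^\sigma+gV^\sigma\ge e_n(2g)+e_{N-n}(2g).$$
We average this over time and over $\sigma$. Since $H^\sigma$ is conserved, and each pair shares a cloud with probability $1/2$,
$$gV_*\ge2^{1-N}\sum_n\binom Nn e_n(2g)-\operatorname{Tr}\rho\,\big(H_0+\tfrac12gV\big).$$
As an illustration, mean-field theory gives $2e_{N/2}(2g)=e_N(g)$. For a ground state the right-hand side is then half of the interaction energy before the pulse.

### D. Dynamical regimes

Corollary 1 is informative only for $v\gg\lambda^2$, with constants that we have not optimized. The examples of Ref. [2] have $\lambda\approx1.8\times10^3$, and its scans reach $v=88$. Our bound does not contradict the relaxation seen there. It shows that a further regime, with exponentially slow relaxation, begins at larger momentum.

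Corollary 2 holds at fixed $N$ and $g$. We obtain no rate in $v$ or $L$, and $\mathcal G$ may be dense. This limit differs from the hydrodynamic limit of Ref. [4], so the two are compatible. Thermalization cannot, however, be a general consequence of the breaking of integrability by the trap.

Both results concern the interaction energy, and one nonthermal observable suffices to exclude a thermal state. We do not determine the ensemble-averaged momentum width studied in Ref. [2]. We also assume an exactly harmonic and strictly 1D trap.

## IV. Conclusion

We have shown that the quantum Newton's cradle thermalizes exponentially slowly, or not at all, at large Bragg momentum. In the $c$-field theory the interaction energy becomes an adiabatic invariant before it reaches its thermal value. In the quantum theory at generic coupling, its time average is a function of the energy modulo the trap quantum and keeps its independent-cloud value forever. It remains open how large the Bragg momentum must be, as a function of $N$, for the quantum obstruction to set in.

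## Appendix A: Averaging of the $c$-field over one period

Here we prove Theorem 1. All constants are independent of $K$, and $\|\cdot\|_4$ is the $L^4$ norm on $[0,2\pi]\times\mathbb R$.

**Linear estimates.** Put $(Bu)(t)=U(t)u$, so that $B^*f=\int_0^{2\pi}U(-t)f(t)\,dt$. Mehler's formula and interpolation give
$$\|U(t)\|_{L^{4/3}\to L^4}\le(2\pi|\sin t|)^{-1/4}.$$
Young's inequality in time then gives, for an interval $I\subset[0,2\pi]$,
$$\|1_IB\|^2_{L^2\to L^4}=\|1_IBB^*1_I\|_{L^{4/3}\to L^4}\le C|I|^{1/4}. \tag{A1}$$

Let $Rf(t)=\int_0^tU(t-s)Pf(s)\,ds$. Following Christ and Kiselev [17], we decompose the region $s<t$ dyadically:
$$R=\sum_{n\ge0}\ \sum_{|I|=2\pi2^{-n}}1_{I_+}BPB^*1_{I_-}. \tag{A2}$$
Here $I_-$ and $I_+$ are the earlier and later halves of a dyadic interval $I$. The $n$th term is block diagonal. By Eq. (A1) and $\ell^{4/3}\subset\ell^4$, its norm is at most $C2^{-n/4}$. Hence $\|R\|_{L^{4/3}\to L^4}\le C$.

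**The period map.** We treat $\psi$ and $\bar\psi$ as independent fields $\psi,\chi$, with initial values $y=(u,w)\in(\operatorname{ran}P)^2$. An overbar on an operator denotes complex conjugation. Define
$$\|y\|=\max\{\|Bu\|_4,\|\bar Bw\|_4\},\qquad \Omega(y,y')=i\int(uw'-wu')\,dx,$$
and let $\|y\|_*=\sup_{\|y'\|\le1}|\Omega(y,y')|$. Physical fields have $w=\bar u$.

Equation (2) becomes
$$\psi=Bu-iR(\psi^2\chi),\qquad \chi=\bar Bw+i\bar R(\chi^2\psi).$$
For $\|y\|\le r_0$, a small absolute constant, this is a contraction in $L^4$. Its solution is holomorphic in $y$ and obeys $\|\psi\|_4,\|\chi\|_4\le2\|y\|$. Since $U(2\pi)=1$, the period map is
$$\Phi(y)=y+\big(-iPB^*(\psi^2\chi),\ iP\bar B^*(\chi^2\psi)\big).$$
It is odd, holomorphic and symplectic. Hölder's inequality and Eq. (A1) give
$$\|\Phi(y)-y\|\le C_0\|y\|^3,\qquad \|\Phi(y)-y\|_*\le C_0\|y\|^3. \tag{A3}$$

**A formal invariant.** On formal power series, let $\Delta f=f\circ\Phi-f$. This operation raises the degree by at least two. The Taylor coefficients of $(1+\Delta)^\tau f$ are therefore polynomials in $\tau$.

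For positive integers $\tau$, the operator $(1+\Delta)^\tau$ is composition with a symplectic map. The polynomial identities expressing this extend to all $\tau$. Differentiating them at $\tau=0$ shows that
$$X=\sum_{j\ge1}\frac{(-1)^{j-1}}j\Delta^j\mathrm{id}=\sum_{k\ge1}X_{2k+1}$$
is a formal Hamiltonian vector field with time-one map $\Phi$. Subscripts denote degrees of homogeneity.

Its Hamiltonian $\mathcal I=\sum_{k\ge1}\mathcal I_{2k+2}$ satisfies $\mathcal I\circ\Phi=\mathcal I$ as a formal series. Euler's identity gives
$$\mathcal I_{2k+2}(y)=\frac{\Omega(X_{2k+1}(y),y)}{2k+2}.$$
In particular, $\mathcal I_4=\frac12\iint(Bu)^2(\bar Bw)^2$, which equals $\frac12\|y\|^4$ for physical fields.

**Size of its terms.** Let $r_k^2=c_1/k$, where $c_1=\min\{r_0^2/4,\,1/(8C_0)\}$. If $\|y\|\le r_k$, Eq. (A3) keeps the first $k$ iterates of $y$ in the ball of radius $2r_k$. Moreover,
$$\Delta^j\mathrm{id}=\sum_{l=0}^{j-1}(-1)^{j-1-l}\binom{j-1}l(\Phi-\mathrm{id})\circ\Phi^l .$$
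The terms of $X$ with $j\le k$ therefore have total dual norm at most $2^k\cdot8C_0r_k^3$ on the ball of radius $r_k$. Only these terms contribute to $X_{2k+1}$. Cauchy's estimate on complex lines through the origin gives
$$|\mathcal I_{2k+2}(y)|\le4C_0\big(C_1k\|y\|^2\big)^{k-1}\|y\|^4,\qquad C_1=2/c_1 .$$

Set $\mathcal I^{[m]}=\sum_{k\le m}\mathcal I_{2k+2}$ and $s^2=1/(8C_1m)$. For $\|y\|\le2s$, summation gives
$$|\mathcal I^{[m]}(y)|\le8C_0\|y\|^4,\qquad |\mathcal I^{[m]}(y)-\mathcal I_4(y)|\le24C_0C_1\|y\|^6. \tag{A4}$$

The map $\Phi$ sends the ball of radius $s$ into that of radius $2s$. Thus $\mathcal I^{[m]}\circ\Phi-\mathcal I^{[m]}$ is bounded by $136C_0s^4$ on the smaller ball. By formal invariance it vanishes at the origin to order at least $2m+4$. The Schwarz lemma yields
$$|\mathcal I^{[m]}(\Phi y)-\mathcal I^{[m]}(y)|\le136C_0\|y\|^4\big(\|y\|/s\big)^{2m}. \tag{A5}$$

**Iteration.** Duhamel's formula gives, for any solution,
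$$\big|\,\|B\psi(t)\|_4-J(t)^{1/4}\big|\le CJ(t)^{3/4}. \tag{A6}$$
Suppose $J(t_1)\le\delta$, and let $y_n=(\psi,\bar\psi)$ at time $t_1+2\pi n$. For small $\delta$ we have $\|y_0\|^4\le5\delta/4$. Choose $r^4=2\delta$ and $m=\lfloor1/(8eC_1r^2)\rfloor$, so that $r^2/s^2\le1/e$.

If $\|y_j\|\le r$ for all $j<n$, Eqs. (A3)–(A5) imply
$$\|y_n\|^4\le\|y_0\|^4+Cr^6+Cnr^4e^{-m}.$$
For small $\delta$ and $n\le e^{m/2}$ this is at most $3\delta/2<r^4$, which closes the induction.

Periodicity gives $\|BU(\tau)u\|_4=\|Bu\|_4$. At intermediate times, Duhamel's formula and Eq. (A1) therefore give $\|B\psi(t)\|_4\le\|y_n\|+Cr^3$. The contraction bound and Eq. (A6) then yield $J(t)\le2\delta$.

Earlier times follow from the symmetry $\psi(t)\to\bar\psi(-t)$. Since $m\ge{\rm const}/\sqrt\delta$, Theorem 1 follows. ∎

## Appendix B: Initial and thermal states of the $c$-field

**Initial state.** For Schwartz functions $f$ we have $\|(h/v^2-\frac12)e^{\pm ivx}f\|_2\to0$. By density, the distribution of $h/v^2$ in $e^{\pm ivx}\psi_-$ concentrates at $1/2$. Hence $P$ changes the kicked field by $o(1)$ in $L^2$, and $\|\psi(0)\|_2^2\to\lambda$. Since $h\le K$ on $\operatorname{ran}P$, also $\langle\psi(0),h\psi(0)\rangle/v^2\to\lambda/2$. Below, $\lambda$ also denotes this conserved squared norm.

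Mehler's formula gives
$$\sum_{n<K}\phi_n(x)^2\le e\sum_ne^{-n/K}\phi_n(x)^2\le C\sqrt K. \tag{B1}$$
Every field of squared norm $\lambda$ in $\operatorname{ran}P$ thus has $\int|\psi|^4\le C\lambda^2\sqrt K=o(K)$. In particular, $\mathcal E[\psi(0)]/(\lambda K)\to1/(2\kappa)$.

Choose a coherent state $\xi$ with $\langle\xi,\psi_-\rangle\ne0$, and put $\xi_v=e^{ivx}\xi$. Hölder's inequality gives
$$2\pi|\langle\xi_v,\psi(0)\rangle|\le\|B\xi_v\|_{4/3}\,\|B\psi(0)\|_4 .$$
The first factor on the right is the same for all coherent states. By the Riemann–Lebesgue lemma, the overlap tends to $\langle\xi,\psi_-\rangle/\sqrt2$. Together with Eq. (A6), this proves the first part of Eq. (4).

**Thermal state.** The Gibbs weight on the sphere $\|\psi\|_2^2=\lambda$ is $e^{-\beta\mathcal E/\lambda}$. We first omit the quartic term, take $\beta>0$, and denote averages by $\mathbb E_0$. The mode phases are then independent and uniform.

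The populations $p_n=|\langle\phi_n,\psi\rangle|^2/\lambda$ have weight $e^{-\beta\sum np_n}$ on the simplex. Introduce $z_j=\sum_{n\ge j}p_n$ for $1\le j<K$, so that $\sum np_n=\sum z_j$. The $z_j$ are the order statistics of $K-1$ independent variables on $[0,1]$ with density proportional to $e^{-\beta z}$. The $p_n$ are their spacings.

This density is at least $d=\beta/(e^\beta-1)$. Comparison with uniform spacings gives $\mathbb E_0p_n^2\le2/(dK)^2$. Averaging over the phases and using Eq. (B1),
$$\mathbb E_0\!\int|\psi|^4\le2\lambda^2\sum_{n,l}\mathbb E_0[p_np_l]\int\phi_n^2\phi_l^2\le\frac{C\lambda^2}{d^2\sqrt K}. \tag{B2}$$

By Jensen's inequality and Eq. (B2), the interacting measure has density at most $1+O(K^{-1/2})$ relative to the free one. This holds uniformly for $\beta$ in compact subsets of $(0,\infty)$. Its mean of $\mathcal E/(\lambda K)$ therefore tends to $1/\beta-1/(e^\beta-1)$, which decreases from $1/2$ to $0$.

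The mean energy is monotone in $\beta$. Since $\kappa>1$, the value of $\beta$ that matches the cradle converges to a finite positive limit depending only on $\kappa$. Equation (B2) and invariance of the Gibbs measure now give the second part of Eq. (4). ∎

## Appendix C: Spectral analysis of the one-period propagator

Here we prove Theorem 2. We work on all of $L^2(\mathbb R^N)$, of which the bosonic space is an invariant subspace. Now $U(t)=e^{-itH_0}$, and constants may depend on $N$.

**A product formula.** Write $V=A^*A$, where $A$ is the suitably normalized restriction to the planes $x_i=x_j$. This form is infinitesimally bounded relative to $H_0$. For a pair $\alpha=\{i,j\}$ and an interval $I\subset[0,2\pi]$, put
$$V_\alpha(I)=\int_IU(-t)\,\delta(x_i-x_j)\,U(t)\,dt,\qquad V(I)=\sum_\alpha V_\alpha(I).$$
The operator $V_\alpha(I)$ acts only on the coordinate $(x_i-x_j)/\sqrt2$. It is compact in that coordinate, because
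$$0\le V_\alpha(I)\le\sqrt2\,\pi\sum_n\phi_n(0)^2|n\rangle\langle n|,\qquad \pi^{-1/2}\ge\phi_n(0)^2\to0. \tag{C1}$$

Let $(B\Psi)(t)=AU(t)\Psi$, regarded as a map into $L^2$ of time and the planes. Then $V(I)=B^*1_IB$. For a single pair, Mehler's formula bounds the time kernel of $BB^*$ by $C|\sin(t-s)|^{-1/2}$. Schur's test and summation over pairs give $\|V(I)\|\le C|I|^{1/2}$.

Divide $[0,2\pi]$ into $2^n$ equal intervals $I_k$, and set
$$R_n=\sum_{k>l}1_{I_k}BB^*1_{I_l}.$$
As in Eq. (A2), $R_{n+1}-R_n$ is block diagonal, now with norm at most $C2^{-n/2}$. Thus $R_n$ converges in norm to an operator $R$ with $R+R^*=BB^*$.

Moreover, $R$ is the sum of the strictly block-triangular operator $R_n$ and an arbitrarily small block-diagonal operator. Hence $1+igR$ is invertible for every complex $g$.

For $\Psi$ in the form domain, put $f(t)=Ae^{-itH}\Psi$. Duhamel's formula reads
$$U(-t)e^{-itH}\Psi=\Psi-igB^*1_{[0,t]}f .$$
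The left side is continuous in the form norm. Applying $AU(t)$ and passing to the limit in $R_n$ gives $f=B\Psi-igRf$. Consequently,
$$F=1-igB^*(1+igR)^{-1}B,\qquad 2\pi W=B^*(1-igR^*)^{-1}(1+igR)^{-1}B. \tag{C2}$$
These formulas imply $(F-1)^*(F-1)\le2\pi g^2\|B\|^2W$. With Eq. (C1), this proves Eq. (8).

Differentiating gives $\partial_gF=-iB^*(1+igR)^{-2}B$. Using $R+R^*=BB^*$, we obtain
$$F^*\partial_gF=-2\pi iW. \tag{C3}$$
Finally, replacing $R$ by $R_n$ in Eq. (C2) and expanding gives
$$F=\lim_{n\to\infty}\big[1-igV(I_{2^n})\big]\cdots\big[1-igV(I_1)\big]. \tag{C4}$$
The convergence is in norm, locally uniformly in complex $g$.

**The cluster algebra.** For a partition $a$ of the atoms, let $X^a\subset\mathbb R^N$ be the space of coordinates internal to its clusters. Let $\mathcal K_a$ consist of the compact operators on $L^2(X^a)$, tensored with the identity. For the partition into single atoms, $\mathcal K_a=\mathbb C1$. We write $b\le a$ if $b$ refines $a$, and $a\vee b$ for the finest common coarsening.

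The space $\mathcal K_a$ is the closure of the $L^1$ superpositions of phase-space translations along $X^a$. Since $X^a+X^b=X^{a\vee b}$, we have $\mathcal K_a\mathcal K_b\subset\mathcal K_{a\vee b}$ [15]. The closure $\mathcal A$ of $\sum_a\mathcal K_a$ is therefore a separable unital $C^*$-algebra. By Eqs. (C3) and (C4), it contains $F$ and $W$.

Choose $\eta\in\mathbb R^N$ constant on each cluster of $a$, with different values on different clusters. For $S\in\mathcal A$ define
$$\pi_a(S)=\operatorname*{s-lim}_{v\to\infty}e^{-iv\eta\cdot x}Se^{iv\eta\cdot x}. \tag{C5}$$
On $\mathcal K_b$ this limit is $S$ if $b\le a$. Otherwise it is zero, by compactness and the Riemann–Lebesgue lemma. Thus $\pi_a$ is a $*$-representation of $\mathcal A$ on $L^2(X^a)$.

By Eqs. (C3) and (C4), $\pi_a(F)=F^a$ and $\pi_a(W)=W^a$. These are the operators belonging to the internal Hamiltonian $H^a$ of the noninteracting clusters. The centers of mass drop out because their energies are integers.

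**States on the algebra.** Every state $\varpi$ on $\mathcal A$ has the form
$$\varpi(S)=\sum_a\operatorname{Tr}\rho_a\pi_a(S), \tag{C6}$$
with positive trace-class operators $\rho_a$ on $L^2(X^a)$.

To see this, order the partitions so that coarser ones come first. Suppose a positive functional $\varpi$ vanishes on every $\mathcal K_b$ preceding $\mathcal K_a$. On $\mathcal K_a$ it is given by a positive trace-class operator $\rho_a$. Take finite-rank projections $\Pi_k$ increasing to the identity on $L^2(X^a)$.

The products of $S-\pi_a(S)$ with $\Pi_k$, on either side, lie in the closed span of the strictly coarser $\mathcal K_b$. They are annihilated by $\varpi$. Therefore
$$\lim_{k\to\infty}\varpi\big((1-\Pi_k)S(1-\Pi_k)\big)=\varpi(S)-\operatorname{Tr}\rho_a\pi_a(S).$$
The right side is again a positive functional. It vanishes on $\mathcal K_a$ and on all preceding $\mathcal K_b$, so we can iterate. The last remainder vanishes on the identity and is zero, which proves Eq. (C6).

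**Generic couplings.** Each $H^a(g)$ is a self-adjoint analytic family of type (B) with compact resolvent. Such a family has a complete orthonormal set of eigenvectors, and eigenvalues $E^a_j(g)$, that are real analytic on the whole real axis (Ref. [18], Theorem VII-3.9 and Remark VII-4.22).

Consider all functions $E^a_j-E^b_k-l$, with $l\in\mathbb Z$, that do not vanish identically. Their positive zeros form a countable set, which we take as $\mathcal G$. For $g\notin\mathcal G$, two branches that agree modulo one have the same derivative. Hence
$$Q\big(e^{-2\pi iE^a_j}\big)=dE^a_j/dg$$
is well defined on $\Sigma$. The partition into single atoms gives $Q(1)=0$.

Let $P^a_\theta$ be the eigenprojection of $F^a$ at $\theta$. Differentiate the eigenvalue equation of $F^a$ in $g$, apply $P^a_\theta$, and use Eq. (C3). The result is
$$P^a_\theta W^aP^a_\theta=Q(\theta)P^a_\theta ,$$
so $Q\ge0$. Since $F^a$ has pure point spectrum, the mean ergodic theorem shows that
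$$W^a_L=\frac1L\sum_{l=0}^{L-1}(F^a)^{-l}W^a(F^a)^l\longrightarrow Q(F^a)\quad\text{strongly}.$$

Call a state invariant if $\varpi(F^*SF)=\varpi(S)$ for all $S$. Such a state has $\varpi(W)=\varpi(W_L)$. Let $\nu_\varpi$ be its spectral distribution of $F$. Letting $L\to\infty$ in Eq. (C6), we find
$$\nu_\varpi(\Sigma)=1,\qquad \varpi(W)=\int Q\,d\nu_\varpi. \tag{C7}$$

**Continuity and uniform convergence.** Let $\theta_k\in\Sigma$ converge to $\theta$. Corresponding eigenvectors define invariant states with $\varpi_k(F)=\theta_k$ and $\varpi_k(W)=Q(\theta_k)$. Any weak-$*$ limit point is invariant and has $\varpi(F)=\theta$, so its spectral distribution is concentrated at $\theta$.

By Eq. (C7), $\theta\in\Sigma$ and $Q(\theta_k)\to Q(\theta)$. Thus $\Sigma$ is closed and $Q$ is continuous. The eigenvalues of $F$ are one-cluster thresholds, so its spectrum lies in $\Sigma$ and $Q(F)\in\mathcal A$.

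We finish with the classical argument for uniform ergodic averages [19]. If Eq. (6) failed, there would be $\epsilon>0$, $L_k\to\infty$ and states $\varpi_k$ with $|\varpi_k(W_{L_k}-Q(F))|\ge\epsilon$. Average $\varpi_k$ over $L_k$ periods and take a weak-$*$ limit point. It is invariant and satisfies $|\varpi(W-Q(F))|\ge\epsilon$, contradicting Eq. (C7). ∎

## Appendix D: Initial and thermal states of the quantum gas

**Initial state.** Let $a(\sigma)$ be the partition into the clouds of $\sigma$. For $S\in\mathcal A$, expand $MSM$ in $\sigma$ and $\sigma'$. The diagonal terms converge by Eq. (C5). The others have the form
$$\big(e^{-iv\sigma\cdot x}Se^{iv\sigma\cdot x}\big)\,e^{iv(\sigma'-\sigma)\cdot x}.$$
They tend weakly to zero, because the adjoint of the first factor converges strongly and the second factor tends weakly to zero. Hence $\operatorname{Tr}M^2\rho\to1$ and
$$\operatorname{Tr}\rho_vS\longrightarrow2^{-N}\sum_\sigma\operatorname{Tr}\rho\,\pi_{a(\sigma)}(S).$$

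Take $S=Q(F)$. By Eq. (6), $\pi_a(Q(F))=\lim_LW^a_L$, so the limit is $V_*$. Equation (7) now gives Eq. (9).

If $V_\sigma$ were zero, some eigenfunction of $H^\sigma$, symmetric within each cloud, would vanish on all contact planes of $V^\sigma$. It would then be an eigenfunction of $H_0$, and hence a polynomial times a Gaussian. For $N\ge3$ some cloud contains a pair. In the relative coordinate of that pair the function is even and vanishes at zero. The eigenvalue equation then forces all its Taylor coefficients in that coordinate to vanish, which is impossible. Thus $V_\sigma>0$.

**Thermal state.** The Riemann–Lebesgue lemma, applied to $|\nabla M|^2$, gives $\operatorname{Tr}\rho_vH\sim Nv^2/2$. By the min–max principle and the Bose–Fermi mapping [20], each bosonic level of $H$ exceeds the corresponding level of $H_0$ by an amount between $0$ and $N(N-1)/2$. The thermal energy is therefore asymptotic to $N/\beta$ as $\beta\to0$, and matching energies gives $\beta\sim2/v^2$.

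Concavity of the free energy in $g$ gives $\langle V\rangle_{\beta,g}\le\langle V\rangle_{\beta,0}$. The bosonic trace of $Ve^{-\beta H_0}$ is at most the unrestricted trace. The bosonic partition function obeys
$$\prod_{j=1}^N(1-e^{-j\beta})^{-1}\ge\frac{(1-e^{-\beta})^{-N}}{N!}.$$
Evaluating the remaining Gaussian average, we obtain
$$\langle V\rangle_{\beta,g}\le N!\binom N2\sqrt{\frac{\tanh(\beta/2)}{2\pi}}=O(1/v).$$
This completes the proof of Corollary 2. ∎

## References

[1] T. Kinoshita, T. Wenger, and D. S. Weiss, Nature **440**, 900 (2006).

[2] K. F. Thomas, M. J. Davis, and K. V. Kheruntsyan, arXiv:1811.01585.

[3] T. Bland, N. G. Parker, N. P. Proukakis, and B. A. Malomed, J. Phys. B **51**, 205303 (2018).

[4] A. Bastianello, A. De Luca, B. Doyon, and J. De Nardis, Phys. Rev. Lett. **125**, 240604 (2020).

[5] X. Cao, V. B. Bulchandani, and J. E. Moore, Phys. Rev. Lett. **120**, 164101 (2018); D. Bagchi *et al.*, arXiv:2306.11713.

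[6] S. K. Singh, A. Dhar, and S. Moudgalya, arXiv:2607.18872.

[7] Z. Dong, R. Moessner, and M. Haque, arXiv:1712.08025.

[8] T. Papenbrock and G. F. Bertsch, arXiv:cond-mat/9807363.

[9] G. P. Brandino, J.-S. Caux, and R. M. Konik, Phys. Rev. X **5**, 041043 (2015).

[10] H. Wang *et al.*, arXiv:2604.04062.

[11] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Benettin and A. Giorgilli, J. Stat. Phys. **74**, 1117 (1994).

[12] V. Gelfreich and A. Vieiro, arXiv:1711.01983 and arXiv:2411.02190.

[13] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[14] J. Fennell, arXiv:1804.08190.

[15] A. Boutet de Monvel-Berthier and V. Georgescu, J. Math. Phys. **32**, 3101 (1991); V. Georgescu and A. Iftimovici, arXiv:1902.10026.

[16] A. Weinstein, Duke Math. J. **44**, 883 (1977).

[17] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).

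[18] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

[19] J. C. Oxtoby, Bull. Amer. Math. Soc. **58**, 116 (1952).

[20] M. Girardeau, J. Math. Phys. **1**, 516 (1960).
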